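\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf On hitting probabilities for\\ dynamical bit sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_k(t)$ be the number of ones among $k$ independent Bernoulli($p$) bits, each of which is resampled at rate one. Khoshnevisan, Levin, and M\'endez-Hern\'andez proved that, for fixed $\ell$, the probability that $S_k$ equals $k-\ell$ somewhere in a compact time set $F$ has order $\K_F(1/k)k^\ell p^k$, where $\K_F$ is the Kolmogorov capacitance of $F$. We give a short proof that uses only union bounds and the Markov property at nonrandom times. We also give an elementary proof of their companion estimate for $p=1/2$ and $\ell=k/2$, and correct its exponent. Finally, we sharpen the first estimate to an asymptotic formula.
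\end{abstract}

\section{Introduction and main results}

Let $0<p<1$ and $q:=1-p$. Start with $k$ independent bits, each equal to one with probability $p$. Give every bit its own rate-one Poisson clock, and resample the bit whenever its clock rings; the clocks and the samples are all independent. The resulting stationary, right-continuous Markov process is the \emph{dynamical bit sequence} of Benjamini, H\"aggstr\"om, Peres, and Steif \cite{BHPS}.

Write $S_k(t)$ for the number of ones at time $t$. At any single time,
\begin{equation}\label{eq:pi}
  \pi_j:=\P_p\{S_k(t)=k-j\}=\binom kj q^jp^{k-j}.
\end{equation}
Thus $\pi_j\asymp k^jp^k$ when $j$ is fixed and $k\to\infty$. Here $\asymp$ says that the ratio of the two sides stays between two positive constants.

The question is how much this probability grows when the process is watched throughout a nonrandom set $F$ of times. The case $\ell=0$, $F=[0,1]$ of the following theorem is in \cite{BHPS}. The general case is the main theorem of Khoshnevisan, Levin, and M\'endez-Hern\'andez \cite[Theorem 1.1]{KLM}. It involves the \emph{Kolmogorov capacitance} $\K_F(\epsilon)$, which is the maximal size of a subset of $F$ whose points are at least $\epsilon$ apart.

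\begin{theorem}\label{th:1}
For each integer $\ell\ge0$ and each nonempty bounded set $F\subset\R_+$,
\begin{equation}\label{eq:1}
  \P_p\{\exists t\in F:\ S_k(t)=k-\ell\}\asymp \K_F(1/k)\,k^\ell p^k
  \qquad\text{as }k\to\infty.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:const}
The proof gives explicit constants. If $F\subseteq[0,T]$ and $k\ge k_0(p,\ell,T)$, then the probability in \eqref{eq:1}, divided by $\K_F(1/k)\pi_\ell$, lies between $q^2/6$ and $3$.\qed
\end{remark}

The only earlier proof that we know of is the one in \cite{KLM}, which adapts a method from \cite{KLM06}. It begins with an exact formula for the probability of being back at $k-\ell$ after time $t$. The upper bound is derived from that formula through occupation times and optional stopping. The lower bound, which is the harder half, estimates the formula term by term, sums over pairs of times, and applies the second-moment method.

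The proof below needs neither the return probability nor a second moment. For the upper bound we count rings of the clocks. For the lower bound we note that the process has a fair chance of stepping promptly from $k-\ell$ to $k-\ell-2$. The latter state is about $k^2$ times as likely as the former, and stationarity alone then makes a return improbable. Counting single-bit updates is a familiar device [see, for instance, \cite[\S4]{Steif}], and splitting an event according to a last visit is classical. What we add is the two-step escape.

The second main result of \cite{KLM} concerns the central level $k/2$, when $p=1/2$. Let $\gamma$ and $\delta$ be the lower and upper box-dimension profiles of $F$ of index $1/2$, in the sense of Howroyd \cite{Howroyd}. They are defined in \eqref{eq:profiles} below.

\begin{theorem}\label{th:2}
For each nonempty bounded set $F\subset\R_+$, as $k\to\infty$ through even values,
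\begin{equation}\label{eq:2}
  k^{\gamma-\frac12+o(1)}\le\P_{1/2}\{\exists t\in F:\ S_k(t)=k/2\}
  \le k^{\delta-\frac12+o(1)}.
\end{equation}
Both exponents are attained along subsequences.
\end{theorem}

In \cite[Theorem 1.3]{KLM} the exponents are printed as $-(1-\gamma)/2$ and $-(1-\delta)/2$. That version fails for $F=[0,1]$; see Remark \ref{rem:exp}. The exponents in \eqref{eq:2} are the ones that follow from the capacity estimate \cite[Theorem 3.1]{KLM}, which we also recover.

Our proof of Theorem \ref{th:2} takes both bounds from one first-entrance identity. Summing such an identity against the hitting distribution is an idea that we take from Benjamini, Pemantle, and Peres \cite[\S2]{BPP}; it is also used in \cite{KLM}. Both papers obtain their lower bounds from a second moment. By working directly with Howroyd's packings we avoid that step, as well as the characterization of profiles by Khoshnevisan and Xiao \cite{KX} on which \cite{KLM} relies. A pairing of the bits replaces the Fourier analysis of \cite{KLM}.

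Section \ref{sec:1} contains the whole proof of Theorem \ref{th:1}, and \S\ref{sec:2} that of Theorem \ref{th:2}. In \S\ref{sec:sharp}, which neither proof needs, the escape argument is used once more to find the exact asymptotics in \eqref{eq:1}.

\section{Proof of Theorem \ref{th:1}}\label{sec:1}

Let $Z(t):=k-S_k(t)$ count the zeros. Then $Z$ is a stationary Markov chain with marginal law $(\pi_j)$. From state $j$ it steps up at rate $q(k-j)$ and down at rate $pj$. We drop the subscript from $\P_p$, and put
\[
  H(F):=\P\{\exists t\in F:\ Z(t)=\ell\}.
\]
This makes sense for every $F\subset\R_+$. Indeed, let $D$ be a countable dense subset of $F$ that includes the countably many points of $F$ that are isolated from the right. As $Z$ is a right-continuous step function, it takes the same values on $D$ as on $F$. This also shows that
\begin{equation}\label{eq:finite}
  H(F)=\sup\{H(G):\ G\subseteq F\text{ finite}\}.
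\end{equation}

We merge the $k$ clocks into one Poisson clock of rate $k$. At each ring a uniformly chosen bit is resampled, the choices being independent of one another and of the ring times.

\begin{lemma}\label{lem:rings}
If $I\subset\R_+$ is a closed interval of length $h$, then $H(I)\le(1+kh)\pi_\ell$.
\end{lemma}

\begin{proof}
By stationarity we may take $I=[0,h]$. Let $R$ be the number of rings in $I$, and let $Y_n$ be the number of zeros after $n$ rings. Resampling a bit preserves the product law, so $\P\{Y_n=\ell\}=\pi_\ell$. Also, $Y_n$ is independent of $R$. The values of $Z$ on $I$ are $Y_0,\ldots,Y_R$. Hence $H(I)\le\sum_{n\ge0}\P\{R\ge n\}\pi_\ell=(1+kh)\pi_\ell$.
\end{proof}

Now let $F\subseteq[0,T]$ and $m:=\K_F(1/k)$. Pick points $t_1<\cdots<t_m$ of $F$ that are at least $1/k$ apart. Note that $m\le1+kT$.

\begin{proof}[Proof of the upper bound in \eqref{eq:1}]
Since $m$ is maximal, every point of $F$ lies within $1/k$ of some $t_i$. So $m$ intervals of length $2/k$ cover $F$, and Lemma \ref{lem:rings} gives $H(F)\le3m\pi_\ell$.
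\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:1}]
Let $k\ge\ell+2$. For $1\le i\le m$ put $s_i:=t_i+1/k$ and
\[
  A_i:=\{Z(t_i)=\ell,\ Z(s_i)=\ell+2\},\qquad
  B_i:=\{Z(t_j)=\ell\text{ for some }j>i\}.
\]
The events $A_i\setminus B_i$ are disjoint, because $A_j\subseteq B_i$ when $j>i$. Therefore
\begin{equation}\label{eq:last}
  H(F)\ge\sum_{i=1}^m\P(A_i)\bigl(1-\P(B_i\mid A_i)\bigr).
\end{equation}
The event $A_i$ occurs if $Z(t_i)=\ell$, the clock rings exactly twice in $(t_i,s_i]$, and each ring turns a one into a zero. Thus
\begin{equation}\label{eq:A}
  \P(A_i)\ge\pi_\ell\cdot\frac1{2\e}\cdot\frac{q(k-\ell)}k\cdot\frac{q(k-\ell-1)}k .
\end{equation}
The event $B_i$ depends only on the path of $Z$ from time $s_i$ onward. By the Markov property at $s_i$,
\begin{equation}\label{eq:B}
  \P(B_i\mid A_i)=\P\bigl(B_i\mid Z(s_i)=\ell+2\bigr)
  \le\frac{\P(B_i)}{\pi_{\ell+2}}\le\frac{m\pi_\ell}{\pi_{\ell+2}} .
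\end{equation}
This is $O(1/k)$, since $m\le1+kT$ and $\pi_\ell/\pi_{\ell+2}\asymp k^{-2}$. Inserting \eqref{eq:A} and \eqref{eq:B} into \eqref{eq:last}, we obtain
\[
  H(F)\ge\Bigl(\frac{q^2}{2\e}-O(1/k)\Bigr)m\pi_\ell,
\]
where the implied constant depends only on $p$, $\ell$, and $T$. As $\pi_\ell\asymp k^\ell p^k$ and $2\e<6$, this completes the proof of Theorem \ref{th:1} and Remark \ref{rem:const}.
\end{proof}

\section{Proof of Theorem \ref{th:2}}\label{sec:2}

In this section $p=1/2$, $k$ is even, and $\ell=k/2$. By Stirling's formula,
\begin{equation}\label{eq:stirling}
  \binom{2n}{n}4^{-n}\asymp(1+n)^{-1/2}\qquad\text{for }n\ge0.
\end{equation}
In particular, $\pi_\ell\asymp k^{-1/2}$.

Let $\psi(x):=\min(1,|x|^{-1/2})$, with $\psi(0):=1$. Following Howroyd \cite{Howroyd}, an \emph{$r$-packing} of $F$ consists of finitely many points $t_i\in F$ and weights $w_i\ge0$ such that
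\begin{equation}\label{eq:pack}
  \sum_j w_j\,\psi\Bigl(\frac{t_i-t_j}{r}\Bigr)\le1\qquad\text{for every }i.
\end{equation}
Repeated points can be merged, so we take the $t_i$ to be distinct. Let $N_r(F)$ be the supremum of the total weight $\sum_iw_i$ over all $r$-packings of $F$. The two profiles are
\begin{equation}\label{eq:profiles}
  \gamma:=\liminf_{r\downarrow0}\frac{\log N_r(F)}{\log(1/r)},\qquad
  \delta:=\limsup_{r\downarrow0}\frac{\log N_r(F)}{\log(1/r)}.
\end{equation}
We prove the following, which is more precise than Theorem \ref{th:2}.

\begin{theorem}\label{th:pack}
For all even $k\ge2$ and all nonempty $F\subseteq[0,T]$,
\[
  \P_{1/2}\{\exists t\in F:\ S_k(t)=k/2\}\asymp k^{-1/2}N_{1/k}(F),
\]
with constants that depend only on $T$.
\end{theorem}

Returns to the central level are common, so this time we do need the return probability $u(t):=\P(Z(t)=\ell\mid Z(0)=\ell)$. For $T=1$ the next estimate is \cite[Lemma 3.2]{KLM}; we prove it in a different way.

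\begin{lemma}\label{lem:u}
We have $u(t)\asymp\psi(kt)$, uniformly in even $k\ge2$ and $t\in[0,T]$.
\end{lemma}

\begin{proof}
We may assume that $t>0$. Fix an initial vector with $\ell$ zeros and $\ell$ ones, and pair each zero with a one. Call a pair \emph{touched} if at least one of its bits is resampled by time $t$. The number $M$ of touched pairs is binomial with parameters $\ell$ and $a:=1-\e^{-2t}$.

An untouched pair has sum one at time $t$. The sum of a touched pair is distributed as the sum of two independent fair bits. This is clear if both bits were resampled. If only one was, then by symmetry the bit that was left alone is equally likely to be the zero or the one. The pairs evolve independently, so \eqref{eq:stirling} gives
\[
  u(t)=\E\left[\binom{2M}{M}4^{-M}\right]\asymp\E\bigl[(1+M)^{-1/2}\bigr].
\]
By Jensen's inequality, the last expectation is at least $(1+\ell a)^{-1/2}$, and its square is at most
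\[
  \E\Bigl[\frac1{1+M}\Bigr]=\int_0^1(1-a+ax)^\ell\,\d x
  \le\min\Bigl(1,\frac1{\ell a}\Bigr).
\]
It remains to note that $\ell a\asymp kt$ for $0<t\le T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pack}]
Consider a finite set $G=\{t_1<\cdots<t_m\}\subseteq F$. Let $\pi_\ell f_i$ be the probability that $t_i$ is the first time in $G$ at which $Z=\ell$. Then $h:=\sum_if_i=H(G)/\pi_\ell$. Splitting the event $\{Z(t_j)=\ell\}$ according to that first time, and using the Markov property, we find that $\sum_{i\le j}f_i\,u(t_j-t_i)=1$. Put $\psi_{ij}:=\psi(k(t_i-t_j))$. By Lemma \ref{lem:u} there is a constant $C=C(T)$ such that
\begin{equation}\label{eq:renewal}
  C^{-1}\le\sum_{i\le j}f_i\psi_{ij}\le C\qquad\text{for }1\le j\le m.
\end{equation}

First let $G$ be the set of points of a $(1/k)$-packing of $F$, with weights $w_j$. Multiply the left half of \eqref{eq:renewal} by $w_j$, sum over $j$, and use \eqref{eq:pack}:
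\[
  C^{-1}\sum_jw_j\le\sum_if_i\sum_j\psi_{ij}w_j\le h\le H(F)/\pi_\ell.
\]
Hence $H(F)\ge C^{-1}\pi_\ell N_{1/k}(F)$.

Next let $G$ be arbitrary, and put $V_j:=\sum_{i=1}^mf_i\psi_{ij}$. By symmetry and the right half of \eqref{eq:renewal},
\[
  \sum_jf_jV_j\le2\sum_jf_j\sum_{i\le j}f_i\psi_{ij}\le2Ch.
\]
So the $f_j$ for which $V_j>4C$ add up to at most $h/2$. Discard those indices, and give each remaining $t_j$ the weight $f_j/(4C)$. The result is a $(1/k)$-packing of total weight at least $h/(8C)$. Thus $H(G)\le8C\pi_\ell N_{1/k}(F)$. By \eqref{eq:finite}, the same bound holds for $H(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
The function $r\mapsto N_r(F)$ is nonincreasing, and $\log(k+2)/\log k\to1$. So the limits in \eqref{eq:profiles} may be taken along $r=1/k$ with $k$ even. Theorem \ref{th:pack} then shows that $\log H(F)/\log k$ has lower limit $\gamma-\frac12$ and upper limit $\delta-\frac12$.
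\end{proof}

\begin{remark}
In \cite[Theorem 3.1]{KLM}, $F$ is measurable and $N_{1/k}(F)$ is replaced by the capacity $1/\inf_\mu I(\mu)$. Here $\mu$ ranges over the probability measures on $F$, and $I(\mu):=\iint\psi(k(s-t))\,\mu(\d s)\,\mu(\d t)$. The two quantities are known to be comparable \cite{Howroyd,KX}; here is a direct check.

A packing of total weight $W>0$, divided by $W$, is a probability measure with $I\le1/W$. Conversely, let $\mu$ have finite support. Discard the points $s$ at which $\int\psi(k(s-t))\,\mu(\d t)>2I(\mu)$, and divide the remaining masses by $2I(\mu)$. This standard truncation leaves a packing of total weight at least $1/(4I(\mu))$. Finally, finitely supported measures suffice in the infimum, since the empirical measure $\mu_n$ of $n$ independent samples from any $\mu$ satisfies $\E I(\mu_n)\le I(\mu)+1/n$. So the capacity lies between $N_{1/k}(F)$ and $4N_{1/k}(F)$.\qed
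\end{remark}

\begin{remark}\label{rem:exp}
Take $F=[0,1]$ and $r\le1$. Then $\psi((s-t)/r)\ge\sqrt r$ for all $s,t\in F$, so $N_r(F)\le r^{-1/2}$. On the other hand, the multiples of $r$ in $F$, each with weight $\sqrt r/5$, form an $r$-packing, because $1+2\sum_{1\le n\le1/r}n^{-1/2}\le5r^{-1/2}$. Hence $\gamma=\delta=1/2$, and the exponents printed in \cite{KLM} would give $H(F)=k^{-1/4+o(1)}$. But $S_k$ moves by unit steps, so $H(F)\ge\P\{S_k(0)<k/2<S_k(1)\}$. This has a positive limit by the bivariate central limit theorem, the correlation being $\e^{-1}$.\qed
\end{remark}

\section{A sharp asymptotic formula}\label{sec:sharp}

We return to a general $p$ and a fixed $\ell\ge0$. Let $\lambda:=q(k-\ell)+p\ell$ be the rate at which $Z$ leaves $\ell$. Writing $|\cdot|$ for Lebesgue measure, define
\[
  \Phi_F(\lambda):=\lambda^2\int_0^\infty\e^{-\lambda r}\,|F+(0,r)|\,\d r.
\]

\begin{theorem}\label{th:sharp}
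Fix $T>0$. As $k\to\infty$, uniformly over nonempty $F\subseteq[0,T]$,
\[
  \P_p\{\exists t\in F:\ S_k(t)=k-\ell\}
  =\bigl(1+O(1/k)\bigr)\,\Phi_F(\lambda)\,\pi_\ell.
\]
\end{theorem}

For example, $\Phi_{[0,1]}(\lambda)=1+\lambda$, so $H([0,1])\sim qk\pi_\ell$. This is the value suggested by the Poisson clumping heuristic of Aldous \cite{Aldous}.

\begin{proof}
The set $F+(0,r)$ does not change if $F$ is replaced by a countable dense subset. By monotone convergence, $\Phi_F(\lambda)$ is therefore the supremum of $\Phi_G(\lambda)$ over finite $G\subseteq F$. In view of \eqref{eq:finite}, we may assume that $F=\{t_1<\cdots<t_m\}$. Put $g_i:=t_{i+1}-t_i$ for $i<m$, and $g_m:=\infty$. Then $|F+(0,r)|=\sum_i\min(r,g_i)$, whence
\[
  \Phi_F(\lambda)=\sum_{i=1}^m\bigl(1-\e^{-\lambda g_i}\bigr).
\]
Splitting according to the last visit gives $H(F)=\pi_\ell\sum_i\rho_i$, where
\[
  \rho_i:=\P\bigl(Z(t_j)\ne\ell\text{ for all }j>i\bigm|Z(t_i)=\ell\bigr).
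\]

Start $Z$ in state $\ell$ at time $t_i$. To avoid $\ell$ at the later $t_j$, it must jump within time $g_i$. Thus $\rho_i\le1-\e^{-\lambda g_i}$. It does avoid $\ell$ at those times if, in addition, its first two jumps are upward and it then stays away from $\ell$ for $T$ units of time. These extra requirements are independent of the first holding time. The first two jumps are upward with probability $1-O(1/k)$. As in \eqref{eq:B}, and by Lemma \ref{lem:rings}, the chain started from $\ell+2$ reaches $\ell$ within time $T$ with probability at most
\[
  \frac{H([0,T])}{\pi_{\ell+2}}\le\frac{(1+kT)\pi_\ell}{\pi_{\ell+2}}=O(1/k).
\]
The strong Markov property at the second jump now gives $\rho_i\ge(1-O(1/k))(1-\e^{-\lambda g_i})$, uniformly in $i$ and $F$. Summing over $i$ proves the theorem.
\end{proof}

\end{document}
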